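# Determination of the density and all the moduli of an anisotropic elastic body from finitely many initial displacements

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the recovery of the density and the full stiffness tensor of a smooth anisotropic elastic body from interior observations of finitely many waves. We give explicit initial displacements, 90 in dimension three, which do not depend on the medium. They yield global Lipschitz stability as soon as one of the two media under comparison satisfies an observability inequality modulo a compact term. No Carleman estimate, unique continuation property or material symmetry is required. For scalar equations, isotropic bodies, and generic anisotropic bodies with a simple fastest wave, we also prove uniqueness from an arbitrary open set, with no convexity or non-trapping condition.

## 1 Statement of the problem

### 1.1 Introduction

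This paper deals with the recovery of the density $\rho(x)$ and the stiffness tensor $c(x)$ in

$$\rho\,\partial_t^2u_i-\sum_{j,k,l=1}^n\partial_j(c_{ijkl}\,\partial_ku_l)=0,\qquad i=1,\dots,n,\tag{1.1}$$

from the values of finitely many solutions in a subdomain. No material symmetry is assumed, so for $n=3$ there are 22 unknown functions.

The standard approach to such problems is the Carleman method of Bukhgeim and Klibanov [7]. For scalar equations it gives Lipschitz stability for a potential [13], for two principal coefficients [4], and for a principal matrix [6]. See [19] for a geometric version. In elasticity it has been applied to isotropic bodies [5, 12] and to isotropic bodies with a small residual stress [15]. Carleman estimates are also known for certain transversely isotropic systems [14].

These works need a pseudoconvex function or a convex foliation. In elasticity they also need a reduction of the system to scalar wave operators, which a general stiffness tensor does not admit. Its characteristics have variable multiplicity, and no Carleman estimate is available. To our knowledge, even uniqueness from finitely many observations has remained open for (1.1). Other results on anisotropic bodies use different data: the whole Dirichlet-to-Neumann map for piecewise analytic media [9], or travel times for piecewise homogeneous media [8].

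Observability is much easier to obtain for (1.1), since multipliers suffice [1, 16]. As in Puel and Yamamoto [17] and Yamamoto [21], it gives stability up to a compact term. Removing that term requires a uniqueness theorem, normally supplied by a Carleman estimate. Ammari, Choulli and Triki [2] work directly from observability for lower order coefficients, but they use infinitely many initial states.

We prove the missing uniqueness theorem with a fixed number of initial states. The operator maps a concentrated Gaussian, up to a small error, to the same Gaussian times a cubic polynomial. Such products form a finite dimensional space which does not depend on the medium. We superpose these spaces at widely separated scales. If two different media gave the same data, we could then construct a concentrated free wave which is invisible in the observation region (Lemma 2.3).

The idea of packing infinitely many experiments into one input was used, for sources in scalar equations, by Helin, Lassas and Oksanen [11] and by Feizmohammadi and Kian [10]. From [4, 6] we take the device of reading the coefficients off the initial acceleration by a determinant condition on several initial states.

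Section 2 contains the estimates for a linear source problem. The two theorems are proved in Section 3. In Section 4 we verify their hypotheses for concrete classes of media, and Section 5 concludes.

### 1.2 Settings and main results

Let $n\ge2$. Let $\Omega$ be either a bounded smooth domain in $\mathbb R^n$, with the zero Dirichlet condition, or a flat torus. We fix a compact set $K\subset\Omega$, outside which the medium is known, and $\chi\in C_0^\infty(\Omega)$ equal to 1 near $K$. Put $K'=\operatorname{supp}\chi$. On the torus, $K'$ is to lie inside an open fundamental cube. The observation region is $Q=\omega\times(0,T)$, where $\omega\subset\Omega$ is open and non-empty.

It costs nothing to treat general symmetric systems. A *medium* is an operator

$$Au=\rho^{-1}\Big(-\sum_{j,k=1}^n\partial_j(C^{jk}\partial_ku)+Vu\Big),\qquad u=(u_1,\dots,u_r),\tag{1.2}$$

with real coefficients in $C^\infty(\overline\Omega)$. We require $(C^{jk})^T=C^{kj}$, $V=V^T\ge0$ and, for some $\theta_0>0$,

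$$\rho\ge\theta_0,\qquad \sum C^{jk}\eta_k\cdot\eta_j\ge0\quad(\eta_j\in\mathbb R^r),\qquad \sum C^{jk}\xi_j\xi_k\ge\theta_0|\xi|^2I\quad(\xi\in\mathbb R^n).\tag{1.3}$$

The principal symbol is $\Gamma(x,\xi)=\rho^{-1}\sum C^{jk}\xi_j\xi_k$. The medium is *scalar* if $r=1$. It is *elastic* if $r=n$, $V=0$ and $(C^{jk})_{il}=c_{ijkl}$, where $c_{ijkl}=c_{jikl}=c_{klij}$ and $c$ is positive definite on symmetric matrices.

We write $u(A,a)=\cos(t\sqrt A)\,a$ for the solution of

$$\partial_t^2u+Au=0,\qquad u(\cdot,0)=a,\quad\partial_tu(\cdot,0)=0.\tag{1.4}$$

For a differential operator $F=\sum_{|\alpha|\le2}F_\alpha(x)\partial^\alpha$ we set $\|F\|_s=\sum_\alpha\|F_\alpha\|_{H^s(\Omega)}$.

**Admissible sets.** Let $\mathcal U$ be a set of media which coincide outside $K$, satisfy (1.3) with the same $\theta_0$, and whose coefficients form a compact subset of $C^\infty(\overline\Omega)$. For example, one may prescribe an arbitrary bound for each $C^k$ norm. Given $M,T_0>0$, let $\mathcal U_{\rm obs}$ be the set of $A\in\mathcal U$ such that

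$$\|\varphi\|_{L^2(\Omega)}\le M\|u(A,\varphi)\|_{L^2(\omega\times(0,T_0))}+M\|\varphi\|_{H^{-1}(\Omega)}\tag{1.5}$$

for all $\varphi\in L^2$ supported in $K'$. This is a closed subset of $\mathcal U$. Because of the last term, (1.5) is a condition on high frequencies only.

**Initial displacements.** We use two families, both supported in $K'$. The first consists of $N_1=r\binom{n+2}{2}$ smooth functions $a_\ell$ with

$$\det\big(\partial^\alpha(a_\ell)_\sigma(x)\big)\ne0,\qquad x\in K.\tag{1.6}$$

The rows are indexed by $\ell$, and the columns by the pairs $(\alpha,\sigma)$ with $|\alpha|\le2$, $1\le\sigma\le r$. For instance, one can take the functions $\chi x^\alpha e_\sigma$, where $e_1,\dots,e_r$ is the standard basis.

The second family has $N_2=r\binom{n+3}{3}$ members, indexed by $\iota=(\alpha,\sigma)$ with $|\alpha|\le3$. Choose points $x_p\in K$, $p\ge1$, so that every point of $K$ is the limit of a subsequence. Put

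$$\delta_p=2^{-p!},\qquad \psi_p^\iota(x)=\chi(x)\,\delta_p^{-n/2}\,y^\alpha e^{-|y|^2/2}e_\sigma,\qquad y=\frac{x-x_p}{\delta_p}.\tag{1.7}$$

Fix an integer $m>n/2+3$, a number $\varepsilon\ne0$, and arbitrary smooth functions $b_\iota^0$ supported in $K'$, possibly zero. We define

$$b_\iota=b_\iota^0+\varepsilon\sum_{p=1}^\infty\delta_p^{m+1}\psi_p^\iota.\tag{1.8}$$

Since $\|\psi_p^\iota\|_{H^s}\le C_s\delta_p^{-s}$, the series converges in $H^m_{K'}$, the space of $H^m$ functions supported in $K'$. For three-dimensional elasticity, $N_1=30$ and $N_2=60$.

**Theorem 1.1.** *Let $T>T_0$, let $(a_\ell)$ satisfy (1.6), and let $b=(b_\iota)$ be given by (1.8). There are a constant $C>0$ and a neighbourhood $\mathcal N$ of $b$ in $(H^m_{K'})^{N_2}$ such that*

$$\begin{aligned}\|A_1-A_2\|_0\le{}& C\sum_{\ell}\|u(A_1,a_\ell)-u(A_2,a_\ell)\|_{H^2(0,T;L^2(\omega))}\\&+C\sum_\iota\|u(A_1,b'_\iota)-u(A_2,b'_\iota)\|_{L^2(Q)}\end{aligned}\tag{1.9}$$

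*for all $A_1\in\mathcal U_{\rm obs}$, $A_2\in\mathcal U$ and $b'\in\mathcal N$. For elastic media, the left-hand side can be replaced by*

$$\|\rho_1-\rho_2\|_{L^2(\Omega)}+\|c_1-c_2\|_{L^2(\Omega)}.$$

**Remark 1.** The choice $b'=b$ works simultaneously for all $\mathcal U$, $\omega$, $M$ and $T_0<T$. Once these are fixed, generic smooth displacements work as well. Indeed, a long partial sum of (1.8) is smooth and lies in the interior of $\mathcal N$, while $b^0$, $m$ and $\varepsilon$ are arbitrary. Hence (1.9) holds, with $C$ depending on $b'$, for an open dense set of smooth families $b'$ supported in $K'$.

**Example 1.** Let $\omega$ be a neighbourhood of $\partial\Omega$ in a bounded domain $\Omega$. Suppose that an elastic medium satisfies

$$(x-x_0)\cdot\nabla\rho\ge-\mu_1\rho,\qquad (x-x_0)\cdot\nabla c\le\mu_2c,\qquad \mu_1+\mu_2<2,\tag{1.10}$$

for some point $x_0$ and constants $\mu_1,\mu_2$. The second inequality is one of quadratic forms. Then (1.5) holds for suitable $M$ and $T_0$ (Section 4.1). The type and strength of the anisotropy are not restricted. For scalar media, (1.5) also follows from the geometric control condition [3].

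Our second result needs no observability. A *mode* of $A$ is a smooth function $\lambda(x,\xi)$, $\xi\neq0$, homogeneous of degree two in $\xi$, which is everywhere an eigenvalue of $\Gamma(x,\xi)$ of constant multiplicity. Let $\Pi(x,\xi)$ be the corresponding orthogonal projection. The *rays* of the mode are the projections to $\Omega$ of the Hamiltonian curves of $\sqrt\lambda$. The mode is *visible from $x$* if at least one of its rays starting at $x$ lies in $\omega$ at some time in $[0,T)$. We consider the following condition at a point $x$:

> **(V)** If $v:\mathbb R^n\to\mathbb R^r$ is a polynomial, and $\Pi(x,\xi)v(\xi)=0$ for all $\xi\ne0$ and all modes visible from $x$, then $v=0$.

**Theorem 1.2.** *Let $\Omega$ be a torus, and let $A_1,A_2$ be media which coincide outside $K$. Assume that $A_1$ satisfies (V) on a dense subset of $K$. If*

$$u(A_1,b_\iota)=u(A_2,b_\iota)\quad\text{in }Q$$

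*for the $N_2$ functions (1.8), then $A_1=A_2$. For scalar or elastic media, all the coefficients coincide, including the density.*

By finite propagation speed, the torus covers the case of media in $\mathbb R^n$ which are homogeneous outside a ball.

**Corollary 1.3.** *Let $\omega$ be any non-empty open subset of the torus. The assumption on $A_1$ in Theorem 1.2 holds in each of the following cases, provided that $T>\max_{x\in K}\operatorname{dist}(x,\omega)$.*

1. *$A_1$ is scalar, and the distance is the travel time.*
2. *$A_1$ is elastic and isotropic, and the distance is the travel time of shear waves.*
3. *The largest eigenvalue of $\Gamma_1$ is everywhere simple, and the polynomial $\xi\mapsto\det(I-\Gamma_1(x,\xi))$ is irreducible for a dense set of $x\in K$. The distance is the travel time of the fastest wave.*

For $n=2,3$, the polynomial in case 3 is irreducible for all stiffness tensors outside a proper algebraic subset [8]. Trapped rays and conjugate points are allowed in all three cases, and no further condition is placed on $A_2$.

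## 2 Estimates for a linear source problem

We use the following standard consequences of (1.3).

- $A$ is self-adjoint and non-negative in $L^2(\rho\,dx)$, and its waves have finite speed.
- For integers $s\ge0$, the domain $D(A^{s/2})$ lies in $H^s$ and contains $H^s_{K'}$.
- The norm $\|(1+A)^{s/2}\cdot\|_{L^2}$ is equivalent to the $H^s$ norm on this domain. The equivalence also holds for $s=-1$, and the constants are uniform on $\mathcal U$.

Fix media $A_1,A_2$, and put $S_1(t)=\cos(t\sqrt{A_1})$ and $S_2(t)=\cos(t\sqrt{A_2})$. Let $\mathcal F^s$ be the space of differential operators of order at most two whose real matrix coefficients are in $H^s$ and are supported in $K$. For $F\in\mathcal F^0$ and $\varphi\in H^m_{K'}$, let $w=W(\varphi)$ solve

$$\partial_t^2w+A_1w=FS_2(t)\varphi,\qquad w(0)=\partial_tw(0)=0,\qquad t\in\mathbb R.\tag{2.1}$$

This function is even in $t$. If $F=A_2-A_1$, then $W(\varphi)=u(A_1,\varphi)-u(A_2,\varphi)$.

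**Lemma 2.1.** *Let $\varphi$ be smooth and supported in $K'$. Then*

$$\partial_t^2W(\varphi)=S_1(t)F\varphi-W(A_2\varphi),\tag{2.2}$$

$$\sup_{|t|\le T}\|W(\varphi)\|_{L^2}\le C\|F\|_{-1}\|\varphi\|_{H^m}.\tag{2.3}$$

*If $F$ is smooth and has order at most $d\in\{0,1,2\}$, then*

$$\sup_{|t|\le T}\|\partial_t^kW(\varphi)\|_{L^2}\le C_{k,F}\|\varphi\|_{H^{k+d-1}},\qquad k\ge1.\tag{2.4}$$

*Proof.* Duhamel's formula reads

$$W(\varphi)(t)=\int_0^t\frac{\sin(s\sqrt{A_1})}{\sqrt{A_1}}\,FS_2(t-s)\varphi\,ds.$$

Differentiating twice gives (2.2), because $S_2'(0)=0$ and $S_2''\varphi=-S_2A_2\varphi$.

The sine operator maps $H^{-1}$ to $L^2$, and $\|S_2(t)\varphi\|_{C^3}\le C\|\varphi\|_{H^m}$. Multiplication by a $C^1$ function is bounded on $H^{-1}$, so (2.3) follows.

For $k=1$, (2.4) is the energy estimate. For $k=2$, use $\partial_t^2W=FS_2\varphi-A_1W$ together with

$$\|A_1W(t)\|_{L^2}\le C\sup_{|s|\le T}\|\sqrt{A_1}\,FS_2(s)\varphi\|_{L^2}\le C\|\varphi\|_{H^{d+1}}.$$

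For $k\ge3$, differentiate (2.2) $k-2$ times and use induction. ∎

The next lemma separates the scales in (1.8). Its point is that the exponent does not depend on $k$.

**Lemma 2.2.** *Let $F\in\mathcal F^0$ be smooth, and let $W(b_\iota)=0$ in $Q$. Then for every $k\ge0$,*

$$\|W(\psi_p^\iota)\|_{H^k(0,T;L^2(\omega))}\le C_k\,\delta_p^{-m-2},\qquad p\ge1.\tag{2.5}$$

*Proof.* Write $|\cdot|_k$ for the norm in (2.5), and omit $\iota$. It suffices to consider large $p$. By (2.4) and $W(\varphi)(0)=0$, we have $|W(\varphi)|_k\le C_k\|\varphi\|_{H^{k+2}}$. The assumption gives $W(\psi_p)=w_p^-+w_p^+$ in $Q$, where

$$w_p^-=-\delta_p^{-m-1}W\Big(\varepsilon^{-1}b^0+\sum_{q<p}\delta_q^{m+1}\psi_q\Big),\qquad w_p^+=-\delta_p^{-m-1}\sum_{q>p}\delta_q^{m+1}W(\psi_q).$$

Since $\delta_{p-1}=\delta_p^{1/p}$, for $p\ge k+2$ we get

$$|w_p^-|_k\le C_k\,\delta_p^{-m-1}\delta_{p-1}^{-k-2}\le C_k\,\delta_p^{-m-2}.$$

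Since $\delta_{p+1}=\delta_p^{p+1}$, we also get

$$|w_p^+|_0\le C\delta_p^{-m-1}\sum_{q>p}\delta_q^{m-1}\le C\delta_p^{\,p-m}.$$

On the other hand, $w_p^+=W(\psi_p)-w_p^-$ in $Q$, so

$$|w_p^+|_{2k}\le C_k\big(\delta_p^{-2k-2}+\delta_p^{-m-2}\big).$$

The interpolation inequality $|w|_k^2\le C_k|w|_0|w|_{2k}$ now shows that $|w_p^+|_k\to0$ as $p\to\infty$. This proves (2.5). ∎

We come to the main lemma. Put $F_d(x,\xi)=\sum_{|\alpha|=d}F_\alpha(x)\xi^\alpha$.

**Lemma 2.3.** *Let $F\in\mathcal F^0$ be smooth and of order at most $d\in\{0,1,2\}$. Assume that $W(b_\iota)=0$ in $Q$ for all $\iota$. Fix $x_*\in K$, an index $\sigma$, and an integer $k$ with $2k\ge m+5$. Define the Schwartz function $G$ by*

$$\widehat G(\xi)=(2\pi)^{n/2}\,i^d\,e^{-|\xi|^2/2}\,\Gamma_1(x_*,\xi)^kF_d(x_*,\xi)e_\sigma.\tag{2.6}$$

*Then there are smooth functions $\varphi_p$ supported in $K$ such that, along any subsequence with $x_p\to x_*$,*

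$$\|S_1(t)\varphi_p\|_{L^2(Q)}\to0,\qquad \Big\|\varphi_p-\delta_p^{-n/2}G\Big(\frac{\cdot-x_p}{\delta_p}\Big)\Big\|_{L^2(\mathbb R^n)}\to0.\tag{2.7}$$

*In particular, $\|\varphi_p\|_{L^2}\to\|G\|_{L^2}$ and $\|\varphi_p\|_{H^{-1}}\to0$.*

*Proof.* Write $\delta=\delta_p$, $g=\delta^{-n/2}e^{-|y|^2/2}e_\sigma$ and $\psi=\chi g=\psi_p^{(0,\sigma)}$.

We form an operator $\widetilde A$ from the non-divergence form of $A_2$. The second order coefficients are replaced by their Taylor polynomials of degree one at $x_p$. The first order coefficients are frozen at $x_p$, and the zero order term is dropped. Then $\widetilde Ag$ equals $\delta^{-n/2}e^{-|y|^2/2}$ times a vector polynomial in $y$ of degree at most three, with coefficients $O(\delta^{-2})$. Hence

$$A_2\psi=\sum_\iota\gamma_{p,\iota}\psi_p^\iota+R_p,\qquad|\gamma_{p,\iota}|\le C\delta^{-2},\tag{2.8}$$

where the $\gamma_{p,\iota}$ are numbers and $R_p=\chi(A_2-\widetilde A)g+[A_2,\chi]g$.

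The coefficient of $\partial^\alpha$ in $A_2-\widetilde A$ vanishes to order $|\alpha|$ at $x_p$. So the first term of $R_p$ is a finite sum of functions $h(x)\delta^{-n/2}y^\beta e^{-|y|^2/2}$, with $h$ bounded in $C^\infty$ uniformly in $p$. The second term is exponentially small in every $H^s$, because $\chi=1$ near $K$. Therefore

$$\|R_p\|_{H^s}\le C_s\delta^{-s},\qquad s\ge0.\tag{2.9}$$

By (2.2) and (2.8),

$$S_1(t)F\psi=\partial_t^2W(\psi)+\sum_\iota\gamma_{p,\iota}W(\psi_p^\iota)+W(R_p).$$

Set $\varphi_p=\delta^{2k+d}A_1^kF\psi$, and apply $\delta^{2k+d}(-\partial_t^2)^k$ to this identity. We estimate the first two terms on the right by (2.5), and the last by (2.4) and (2.9). This gives

$$\|S_1(t)\varphi_p\|_{L^2(Q)}\le C\delta^{2k+d}\big(\delta^{-m-4}+\delta^{-(2k+d-1)}\big)\le C\delta.$$

The differential operator $A_1^kF$ has order at most $2k+d$, and its symbol of that order is $i^d\,\Gamma_1^kF_d$. Its coefficients are supported in $K$, so $\varphi_p=\delta^{2k+d}A_1^kFg$. Dropping the lower order terms and freezing the remaining coefficients at $x_*$ changes $\varphi_p$ by $O(\delta+|x_p-x_*|)$ in $L^2$. This proves (2.7).

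Finally, (2.7) shows that $\varphi_p\to0$ weakly in $L^2$, and hence strongly in $H^{-1}$. ∎

The first family of displacements enters only through the next lemma.

**Lemma 2.4.** *Let $A_1\in\mathcal U_{\rm obs}$, $A_2\in\mathcal U$, $T>T_0$ and $F\in\mathcal F^0$. Then*

$$\|F\|_0\le C\sum_\ell\|\partial_t^2W(a_\ell)\|_{L^2(Q)}+C\|F\|_{-1},\tag{2.10}$$

*with $C$ independent of $A_1$, $A_2$ and $F$. If $W(a_\ell)=0$ in $Q$ for all $\ell$, then $F$ is smooth.*

*Proof.* By (1.6), the entries of each $F_\alpha$ are linear combinations, with smooth coefficients, of the components of the functions $Fa_\ell$. Thus

$$\|F\|_s\le C_s\sum_\ell\|Fa_\ell\|_{H^s},\qquad s\ge0.\tag{2.11}$$

Apply (1.5) to $Fa_\ell$, and use (2.2) and (2.3). This gives (2.10).

Now let $W(a_\ell)=0$ in $Q$ for all $\ell$, and suppose that $F\in\mathcal F^{2k}$ for some $k\geq0$. We show that $F\in\mathcal F^{2k+2}$.

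For every smooth $a$ supported in $K'$ we have $S_1Fa\in C^{2k}(\mathbb R;L^2)$. Repeated use of (2.2) then gives $W(a)\in C^{2k+2}(\mathbb R;L^2)$. Put $\varphi=Fa_\ell\in D(A_1^k)$. By (2.2) and evenness in $t$,

$$S_1(t)\varphi=W(A_2a_\ell)\quad\text{in }\omega\times(-T,T).\tag{2.12}$$

Take an even $\eta\in C_0^\infty(-1,1)$ with integral one, and let

$$\varphi_h=\int\eta(s)S_1(hs)\varphi\,ds=\widehat\eta(h\sqrt{A_1})\varphi.$$

This function lies in the domain of every power of $A_1$, and it tends to $\varphi$ in $D(A_1^k)$ as $h\to0$. By finite speed, it is supported in $K'$ for small $h$. Moreover,

$$S_1(t)\varphi_h=\int\eta(s)S_1(t+hs)\varphi\,ds.$$

Differentiate this $2k+2$ times in $t$ and use (2.12). It follows that $S_1A_1^{k+1}\varphi_h$ is bounded in $L^2(\omega\times(0,T_0))$ for $h<T-T_0$. Hence (1.5) yields

$$\|A_1^{k+1}\varphi_h\|_{L^2}\le C+C\|A_1^{k+1/2}\varphi_h\|_{L^2}\le C+C\|A_1^k\varphi_h\|_{L^2}^{1/2}\|A_1^{k+1}\varphi_h\|_{L^2}^{1/2}.$$

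So $A_1^{k+1}\varphi_h$ is bounded in $L^2$, and $\varphi\in D(A_1^{k+1})\subset H^{2k+2}$. By (2.11), $F\in\mathcal F^{2k+2}$. ∎

For Theorem 1.2 we replace (1.5) by observation along a single ray. We use two classical facts on a closed manifold.

- The operator $\sqrt A$ is a classical pseudodifferential operator of order one, with principal symbol $\sqrt\Gamma$ [18].
- (Egorov's theorem [20, Ch. VIII].) Let $L$ be a first order classical pseudodifferential system with a real scalar principal symbol, and let $\zeta$ be a smooth scalar function. Then $e^{itL}$ is bounded on $L^2$. The operator $e^{itL}\zeta e^{-itL}$ is pseudodifferential of order zero, and its principal symbol is $\zeta$ composed with the Hamiltonian flow at time $t$.

We write $\Psi^s$ for the classical pseudodifferential operators of order $s$.

**Lemma 2.5.** *Let $\Omega$ be a torus, and let a mode of $A_1$ with projection $\Pi$ be visible from $x_*$. Suppose that $x_p\to x_*$ and that $\varphi_p$ satisfies (2.7) with a Schwartz function $G$. Then $\Pi(x_*,\xi)\widehat G(\xi)=0$ on a non-empty open cone.*

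*Proof.* Put $H=\sqrt{A_1}$, and use the scalar product of $L^2(\rho_1dx)$. Take a ray which starts at $(x_*,\xi_*)$ and lies in $\omega$ at a time $t_0\in(0,T)$. Choose a real $\zeta\in C_0^\infty(\omega)$ and $0\le\theta\in C_0^\infty(0,T)$ with $\theta(t_0)>0$, such that $\zeta=1$ on the ray for $t\in\operatorname{supp}\theta$.

We first separate the two half waves $v_\pm=e^{\pm itH}\varphi_p$. Since $\zeta^2H+H\zeta^2-2\zeta^2(1+H)\in\Psi^0$,

$$\frac d{dt}\big(\zeta^2(1+H)^{-1}v_+,v_-\big)=2i(\zeta^2v_+,v_-)+O\big(\|\varphi_p\|_{H^{-1}}\|\varphi_p\|_{L^2}\big).$$

Integration by parts gives $\int\theta\,(\zeta^2v_+,v_-)\,dt\to0$. As $2S_1\varphi_p=v_++v_-$, (2.7) implies $\int\theta\|\zeta v_-\|^2dt\to0$. After passing to a subsequence, we can fix $t\in\operatorname{supp}\theta$ with

$$\|\zeta e^{-itH}\varphi_p\|_{L^2}\to0.\tag{2.13}$$

Next we decouple the mode, as in [20, Ch. IX]. Take $P_0\in\Psi^0$ with principal symbol $\Pi$, and put $P_1=3P_0^2-2P_0^3$. Then $P_1^2-P_1\in\Psi^{-2}$.

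Consequently, the principal symbol $e$ of $[H,P_1]\in\Psi^0$ satisfies $e=e\Pi+\Pi e$. This means that $e$ is off-diagonal with respect to $\Pi$. Since $\sqrt\lambda$ is not an eigenvalue of $\sqrt{\Gamma_1}$ on $\ker\Pi$, there is an off-diagonal symbol $f$ of degree $-1$ with $[\sqrt{\Gamma_1},f]=-e$. The operator $P=P_1+\operatorname{Op}(f)$ satisfies

$$P^2-P\in\Psi^{-2},\qquad[H,P]\in\Psi^{-1}.$$

Let $L=\operatorname{Op}(\sqrt\lambda)+(H-\operatorname{Op}(\sqrt\lambda))P$. It has the scalar principal symbol $\sqrt\lambda$, and $LP-PH\in\Psi^{-1}$. By Duhamel's formula,

$$\|Pe^{-itH}\varphi_p-e^{-itL}P\varphi_p\|_{L^2}\le C\|\varphi_p\|_{H^{-1}}\to0.$$

Together with (2.13) and $[P,\zeta]\in\Psi^{-1}$, this shows that $B\varphi_p\to0$ in $L^2$, where $B=e^{itL}\zeta e^{-itL}P$. By Egorov's theorem, $B\in\Psi^0$ has principal symbol $\kappa\Pi$, with $\kappa$ scalar and $\kappa(x_*,\xi_*)=1$.

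Finally, (2.7) implies

$$\|B\varphi_p\|_{L^2(dx)}\to\|(\kappa\Pi)(x_*,D)G\|_{L^2(\mathbb R^n)}.$$

For $\widehat G\in C_0^\infty(\mathbb R^n\setminus0)$, this follows by rescaling and the homogeneity of the principal symbol. The general case follows by density and the $L^2$ boundedness of $B$. Hence $\kappa(x_*,\xi)\Pi(x_*,\xi)\widehat G(\xi)=0$, which proves the lemma. ∎

## 3 Proofs of Theorems 1.1 and 1.2

### 3.1 Proof of Theorem 1.1

The proof has three steps.

**First Step: uniqueness for the linear problem.**

Let $A_1\in\mathcal U_{\rm obs}$, $A_2\in\mathcal U$ and $F\in\mathcal F^0$. Assume that $W(a_\ell)=W(b_\iota)=0$ in $Q$ for all $\ell$ and $\iota$. We claim that $F=0$.

By Lemma 2.4, $F$ is smooth. Suppose that its order is at most $d$, and apply (1.5) to the functions $\varphi_p$ of Lemma 2.3. Both terms on the right tend to zero, so $G=0$. The matrix $\Gamma_1(x_*,\xi)$ is invertible for $\xi\ne0$, so (2.6) gives $F_d(x_*,\cdot)e_\sigma=0$.

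Since $x_*\in K$ and $\sigma$ are arbitrary, all the coefficients of order $d$ vanish. Taking $d=2,1,0$ in turn proves the claim.

**Second Step: compactness.**

Suppose that (1.9) fails for every $C$ and $\mathcal N$. Then there are $b^\nu\to b$ in $H^m$ and media $A_1^\nu\in\mathcal U_{\rm obs}$, $A_2^\nu\in\mathcal U$ such that $\|A_1^\nu-A_2^\nu\|_0$ exceeds $\nu$ times the sum of the data norms. Put

$$F^\nu=\frac{A_2^\nu-A_1^\nu}{\|A_2^\nu-A_1^\nu\|_0},$$

and define $W^\nu$ by (2.1) with $A_1^\nu$, $A_2^\nu$ and $F^\nu$. Then

$$\|W^\nu(a_\ell)\|_{H^2(0,T;L^2(\omega))}\to0,\qquad\|W^\nu(b_\iota^\nu)\|_{L^2(Q)}\to0.\tag{3.1}$$

After passing to a subsequence, the media converge in $C^\infty$ to some $A_1\in\mathcal U_{\rm obs}$ and $A_2\in\mathcal U$. We may also assume that the coefficients of $F^\nu$ converge to those of some $F\in\mathcal F^0$, weakly in $L^2$ and strongly in $H^{-1}$. By (2.10) and (3.1), $1\le C\|F\|_{-1}$. Thus $F\ne0$.

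The functions $u(A_2^\nu,b_\iota^\nu)$ are bounded in $C([0,T];H^m)$, and they converge to $u(A_2,b_\iota)$ in $C([0,T];L^2)$. By interpolation they converge in $C([0,T];H^{m-1})$, and so in $C([0,T];C^2(\overline\Omega))$. Hence the sources in (2.1) converge weakly in $L^2(\Omega\times(0,T))$ to $FS_2b_\iota$.

The solutions $W^\nu(b_\iota^\nu)$ are bounded in the energy space. Each weak limit is a finite energy solution of the limiting problem (2.1), so it equals $W(b_\iota)$. The same argument applies to $a_\ell$.

By (3.1), $W(a_\ell)=W(b_\iota)=0$ in $Q$. The First Step gives $F=0$, a contradiction. This proves (1.9).

**Third Step: the density and the moduli.**

For an elastic medium, put $\tilde c=c/\rho$. Then

$$(Au)_i=-\sum\tilde c_{ijkl}\,\partial_j\partial_ku_l-\sum\big(\partial_j\tilde c_{ijkl}+\tilde c_{ijkl}\,\partial_j\log\rho\big)\partial_ku_l.$$

The second order coefficients give the sums $s_{il,jk}=\tilde c_{ijkl}+\tilde c_{ikjl}$. The symmetries of $c$ imply

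$$2\tilde c_{ijkl}=s_{il,jk}+s_{ik,jl}-s_{ij,kl}.$$

Hence $\|\tilde c_1-\tilde c_2\|_{L^2}\le C\|A_1-A_2\|_0$.

Let $g_{jk}=\sum_i\tilde c_{ijki}$. This matrix is symmetric and uniformly positive definite, because $g\xi\cdot\xi=\operatorname{tr}\Gamma$. Up to sign, the traces of the first order coefficients of $A$ form the vector $z=\operatorname{div}g+g\nabla\log\rho$. Thus $f=\log(\rho_1/\rho_2)$ satisfies

$$g_1\nabla f=z_1-z_2-\operatorname{div}(g_1-g_2)-(g_1-g_2)\nabla\log\rho_2.$$

It follows that $\|\nabla f\|_{H^{-1}}\le C\|A_1-A_2\|_0$.

Let $\bar f$ be the mean of $f$. Nečas' inequality gives $\|f-\bar f\|_{L^2}\le C\|\nabla f\|_{H^{-1}}$. Since $f=0$ on the non-empty open set $\Omega\setminus K$, this also bounds $\bar f$. Therefore

$$\|\rho_1-\rho_2\|_{L^2}+\|c_1-c_2\|_{L^2}\le C\|A_1-A_2\|_0.$$

The proof of Theorem 1.1 is complete. ∎

For scalar media, the Third Step applies with $g_{jk}=C^{jk}/\rho$. It controls $\rho$, and then $C^{jk}$ and $V$.

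### 3.2 Proof of Theorem 1.2

Take $F=A_2-A_1$. This operator is smooth, and $W(b_\iota)=0$ in $Q$ for all $\iota$. Suppose that its order is at most $d$.

Let $x_*\in K$ be a point where (V) holds, fix $\sigma$, and consider a mode $\lambda$ visible from $x_*$. Apply Lemmas 2.3 and 2.5. Since $\Pi\,\Gamma_1^k=\lambda^k\Pi$ and $\lambda>0$, we obtain

$$\Pi(x_*,\xi)F_d(x_*,\xi)e_\sigma=0\tag{3.2}$$

on an open cone.

The multiplicity of $\lambda$ is constant, so $\Pi(x_*,\cdot)$ is locally a Riesz projection of a polynomial matrix. It is therefore real analytic on the connected set $\mathbb R^n\setminus0$, and (3.2) holds for all $\xi\ne0$.

This is true for every mode visible from $x_*$, so (V) gives $F_d(x_*,\cdot)e_\sigma=0$. Such points $x_*$ are dense in $K$, and hence $F_d\equiv0$. Taking $d=2,1,0$ in turn, we find $A_1=A_2$. The last assertion follows from the Third Step above. ∎

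## 4 Media satisfying the assumptions

### 4.1 Proof of the claim in Example 1

We use the classical multiplier method [1, 16]. It suffices to consider smooth compactly supported $\varphi$. Let $v=A^{-1/2}\sin(t\sqrt A)\varphi$, so that $\partial_tv=u(A,\varphi)$ and $\|v(t)\|_{L^2}\le C\|\varphi\|_{H^{-1}}$. The energy

$$E=\int_\Omega\big(\rho|\partial_tv|^2+c\nabla v:\nabla v\big)dx=\int_\Omega\rho|\varphi|^2dx$$

is constant. By Korn's inequality, it controls $\|v(t)\|_{H^1}^2$.

Choose $\zeta\in C^\infty(\overline\Omega)$ which vanishes on $\Omega\setminus\omega$ and equals 1 on a smaller neighbourhood $\omega_0$ of the boundary. Choose a smooth vector field $X$, compactly supported in $\Omega$, which equals $x-x_0$ outside $\omega_0$. Put

$$\gamma=1-\frac{\mu_1+\mu_2}2>0,\qquad\kappa=n-\mu_1-\gamma.$$

Multiply equation (1.1) for $v$ by $2X\cdot\nabla v+\kappa v$, and integrate by parts over $\Omega\times(1,1+\tau)$. Outside $\omega_0$, the resulting integrand is

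$$\big((n-\kappa)\rho+X\cdot\nabla\rho\big)|\partial_tv|^2+\big((2-n+\kappa)c-X\cdot\nabla c\big)\nabla v:\nabla v.$$

By (1.10), it is at least $\gamma$ times the energy density. The terms at the two end times are bounded by $C_1E$, with $C_1$ independent of $\tau$. For $\tau=2C_1/\gamma$ we get

$$E\le C\int_1^{1+\tau}\!\!\int_{\omega_0}\big(|\partial_tv|^2+|\nabla v|^2\big)dx\,dt.\tag{4.1}$$

Let $T_0=\tau+2$, and take $0\le\theta\in C_0^\infty(0,T_0)$ equal to 1 on $[1,1+\tau]$. The multiplier $\theta\zeta^2v$ gives

$$\iint\theta\,c\nabla(\zeta v):\nabla(\zeta v)\,dx\,dt\le C\|\partial_tv\|_{L^2(\omega\times(0,T_0))}^2+CE^{1/2}\|\varphi\|_{H^{-1}}.$$

By Korn's inequality for $\zeta v\in H_0^1(\Omega)$, the left-hand side controls the gradient term in (4.1). Young's inequality then gives (1.5). The constants are uniform on compact sets of elastic media which satisfy (1.10) with fixed $x_0,\mu_1,\mu_2$. ∎

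### 4.2 Proof of Corollary 1.3

In cases 1 and 2, each mode is a positive quadratic form in $\xi$. Its rays are the unit speed geodesics of a Riemannian metric. A minimizing geodesic from $x\in K$ to a suitable point of $\omega$ has length less than $T$. So every mode is visible from $x$. The projections add up to the identity, and (V) follows.

In case 3, let $\lambda$ be the largest eigenvalue, and let $e$ be a corresponding unit eigenvector at $(x,\xi_0)$. Then $\lambda(x,\xi)\ge\Gamma_1(x,\xi)e\cdot e$, with equality at $\xi_0$. The right-hand side is a positive definite quadratic form in $\xi$, so $\partial_\xi^2\lambda$ is positive definite.

Thus $\sqrt\lambda$ is dual to a Finsler metric whose unit speed geodesics are the rays. By the Hopf–Rinow theorem, this mode is visible from every $x\in K$.

Fix a point $x$ where $\det(I-\Gamma_1(x,\cdot))$ is irreducible. Suppose that $\Pi v=0$ for some polynomial $v\ne0$. For each $\xi\neq0$, the vectors $v,\Gamma_1v,\dots,\Gamma_1^{r-1}v$ lie in $\ker\Pi$, so their determinant vanishes identically. Over the field $\mathbb R(\xi)$, they therefore span a non-zero proper subspace. By the Cayley–Hamilton theorem, this subspace is invariant under $\Gamma_1$.

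Hence

$$\det(zI-\Gamma_1(x,\xi))=f_1(z,\xi)f_2(z,\xi),$$

where both factors are monic in $z$ and of positive degree. By Gauss' lemma they are polynomials in $(z,\xi)$. Their roots in $z$ are eigenvalues of $\Gamma_1(x,\xi)$, which tend to infinity with $|\xi|$. So neither $f_1(1,\xi)$ nor $f_2(1,\xi)$ is constant. This contradicts irreducibility, and (V) holds at $x$. ∎

## 5 Conclusions

A fixed finite set of initial displacements determines the density and the whole stiffness tensor with global Lipschitz stability, under observability at high frequencies alone. The norms in (1.9) are the natural ones, since (2.2) and (2.3) give the reverse inequality. For the media of Corollary 1.3, uniqueness needs only enough time for the relevant waves to travel from each unknown point to the observation set.

The results have three limitations. The constant in (1.9) comes from compactness and is not explicit. We do not claim that the number of observations is minimal. Theorem 1.2 gives no stability estimate, and its initial displacements have arbitrarily high but finite smoothness.
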